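# A short proof of the large-capillarity limit for the incompressible Navier–Stokes–Korteweg equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Jiang, Li and Wang on the incompressible Navier–Stokes–Korteweg system in a slab: global existence with bounds uniform for large capillarity, and convergence as the capillarity tends to infinity. The main device is the unknown $\Delta\rho/(\partial_3\rho)^3$, for which the critical cubic term cancels pointwise. We also remove a boundary hypothesis that no Sobolev datum satisfies, weaken the smallness condition, and include the construction of local solutions.

## 1. Introduction

### 1.1. The theorems

Let $\Omega=\mathbb R^2\times(0,\ell)$ and $\mu,\kappa>0$. Write $D_t=\partial_t+u\cdot\nabla$, and let the subscript $h$ denote horizontal components. We study
$$D_t\rho=0,\qquad \rho D_tu+\nabla P=\mu\Delta u+\kappa^2\rho\nabla\Delta\rho,\qquad \operatorname{div}u=0,$$
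with the slip conditions $u_3=0$ and $\partial_3u_h=0$ on $\partial\Omega$.

The rest density is $\bar\rho=b+x_3$ with $b>0$. Any other positive slope reduces to this one by rescaling $\rho,\mu,\kappa$. Setting $\rho=\bar\rho+\sigma/\kappa$ and changing the pressure gives
$$D_t\sigma+\kappa u_3=0,\qquad \rho D_tu+\nabla\beta=\mu\Delta u-\Delta\sigma\,(\kappa e_3+\nabla\sigma),\qquad \operatorname{div}u=0. \tag{1}$$

The norms of $L^2(\Omega)$ and $H^k(\Omega)$ are written $\|\cdot\|$ and $\|\cdot\|_k$. Define
$$\begin{aligned}
S&=\{\sigma\in H^3:\ \sigma=\partial_3^2\sigma=0\text{ on }\partial\Omega\},\\
V^k&=\{u\in H^k:\ \operatorname{div}u=0,\ u_3=0\text{ on }\partial\Omega\} &&(k=0,1),\\
V^k&=\{u\in H^k\cap V^1:\ \partial_3u_h=0\text{ on }\partial\Omega\} &&(k=2,3).
\end{aligned}$$
We abbreviate $C([0,T];B)$ and $L^p(0,T;B)$ to $C_TB$ and $L^p_TB$. A *strong solution* on $[0,T]$ is a solution of (1) with
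$$\sigma\in C_TS,\quad u\in C_TV^2\cap L^2_TV^3,\quad u_t\in C_TV^0\cap L^2_TV^1,\quad \nabla\beta\in C_TL^2.$$
The first equation then gives $\sigma_t\in C_T(H^2\cap H^1_0)$. Put
$$m=\min(1,\kappa),\qquad N=\kappa(\nabla_h\partial_3\sigma,\,-\Delta_h\sigma),\qquad \mathcal P=\beta+\kappa\partial_3\sigma,$$
$$\begin{aligned}
E&=\|\sigma\|_3^2+\|u\|_2^2+\kappa^2\|u_3\|_1^2+\|N\|^2,\\
\mathcal E&=E+\|\sigma_t\|_1^2+\|u_t\|^2,\\
\mathcal D&=\kappa^2\|\nabla_h\sigma\|_2^2+\|\sigma_t\|_2^2+\|\nabla u\|_2^2+\|u_t\|_1^2 .
\end{aligned}$$

**Theorem 1.** *There are $\varepsilon,C>0$, depending only on $b,\ell,\mu$, with the following property. For every $\kappa>0$ and all data $(\sigma^0,u^0)\in S\times V^2$ with $E(0)\le\varepsilon m^2$, system (1) has a unique global strong solution. For all $T\ge0$,*
$$\mathcal E(T)+\|\nabla\mathcal P(T)\|^2+\int_0^T\mathcal D\,dt\le CE(0),$$
$$\int_0^T\big(\|N\|_1^2+\|\nabla\mathcal P\|_1^2\big)\,dt\le C(1+T)E(0).$$

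Let $\Omega_R=\{x\in\Omega:|x_h|<R\}$.

**Theorem 2.** *For $\kappa\ge1$ let $(\sigma^\kappa,u^\kappa)$ be solutions given by Theorem 1. Suppose that $u_h^\kappa(0)\rightharpoonup v_h^0$ in $L^2$ as $\kappa\to\infty$. Then there are $v=(v_h,0)$, $Q$ and $M$ such that, with $\mathcal N=(\nabla_hM,\partial_3Q)$, the following hold for all $T,R>0$ and $1\le p<\infty$.*

1. *$u^\kappa\to v$ weakly-$\ast$ in $L^\infty_TV^2$, weakly in $L^2_TV^3$, and strongly in $C_TH^1(\Omega_R)\cap L^p_TH^2(\Omega_R)$.*
2. *$(u_t^\kappa,N^\kappa,\nabla\mathcal P^\kappa)\to(v_t,\mathcal N,\nabla Q)$ weakly-$\ast$ in $L^\infty_TL^2$ and weakly in $L^2_T(V^1\times V^1\times H^1)$.*
3. *$\|\rho^\kappa-\bar\rho\|_{L^\infty_TH^3}+\|\rho^\kappa_t\|_{L^2_TH^2}\le C/\kappa$.*

*The triple $(v,\nabla Q,\nabla_hM)$ is the unique solution in these classes of*
$$\bar\rho(\partial_tv_h+v_h\cdot\nabla_hv_h)+\nabla_h(Q-M)=\mu\Delta v_h,\qquad \operatorname{div}_hv_h=0,\qquad v_h(0)=v_h^0, \tag{2}$$
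$$-\Delta Q=\bar\rho\sum_{i,j=1}^2\partial_iv_j\,\partial_jv_i,\qquad \partial_3Q|_{\partial\Omega}=0,\qquad -\Delta_hM=\partial_3^2Q. \tag{3}$$

### 1.2. Previous results

These are Theorems 2.1 and 2.2 of Jiang, Li and Wang [1], with weaker hypotheses and better constants. With $\chi=\max(\kappa^{-1},c_2)$, they assume $E(0)\le(3c_1\chi^9)^{-3}$ and obtain the energy bound $2c_1\chi^9E(0)$. Their dissipation is at most $2\chi^2\mathcal D$. So Theorem 1 gives all their estimates on taking $c_2=1$ and $c_1$ large.

The statements in [1] need two corrections.

* The data there must also satisfy $\partial_3\sigma^0=-\kappa$ on $\partial\Omega$. This is impossible on the unbounded slab, because the trace of $\partial_3\sigma^0$ is square integrable. We delete this hypothesis, and with it its propagated forms $\partial_3\sigma=-\kappa$ and $N_h=0$ on $\partial\Omega$. The latter is why [1] writes $H^1_0$ in the convergence of $N^\kappa$.
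* The condition $u\in L^2(0,\infty;H^3)$ in their solution class must be read locally in time. Their estimates, like ours, give $\nabla u\in L^2(0,\infty;H^2)$.

The appendix shows that both corrections are necessary.

The central difficulty is the integral $\int\partial_3u_3\,(\partial_3^3\sigma)^2$, in which only one factor is controlled by the dissipation. For a constant-density analogue on $\mathbb R^3$, F. Lin and P. Zhang [3] handled it by anisotropic Littlewood–Paley theory. F. Lin and T. Zhang [4] simplified this by substituting the transport equation repeatedly and applying an anisotropic $L^\infty$ inequality. In a horizontally periodic slab, Jiang, Zhang and Zhang [2] used decay in time.

The proof in [1], the only one I know for the present theorems, uses the same substitution method as [4]. It then combines five differential energy relations and a vorticity estimate, weighted by different powers of $\chi$. The proof of local existence is omitted there.

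### 1.3. What is new

1. **The critical term cancels.** We estimate $r=\Delta\sigma/(\partial_3\rho)^3$ in $H^1$. This removes the repeated substitutions, their higher-order remainders, and the anisotropic $L^\infty$ inequality. It also explains the correction terms in [1]. They come from the Taylor polynomial $1-6y+21y^2$ of $(\partial_3\rho)^{-6}=(1+y)^{-6}$, where $y=\partial_3\sigma/\kappa$.
2. **One square gives both top-order spatial dissipations.** We square the curl of the momentum equation and treat inertia as a source. No boundary condition on the pressure or on $\partial_3\rho$ is needed. The estimates close one after another, with no hierarchy of weights.
3. **One identity has three uses.** A relative energy identity gives the basic energy law, the estimate of time derivatives, and uniqueness.

The general techniques have precedents. Weights that produce exact cancellations are familiar in compressible flow; see [5] for a recent example. Treating viscous and elastic forces together comes from viscoelasticity [6]. Relative energies for Korteweg fluids are developed in [7]. No result of [1]–[7] is used below.

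## 2. Standard tools

Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $b,\ell,\mu$. Integrals without a domain are over $\Omega$. We constantly use the Sobolev product estimates
$$\|fg\|\lesssim\|f\|_1\|g\|_1,\qquad \|fg\|_k\lesssim\|f\|_2\|g\|_k\quad(k=0,1,2).$$
We also use the Helmholtz decomposition: the orthogonal complement of $V^0$ in $L^2$ consists of the gradients.

**Reflection.** Extend $\sigma$ and $u_3$ oddly, and $u_h$ evenly, across the walls. This identifies $S$ and $V^k$ with subspaces of $H^3$ and $H^k$ on $\mathbb R^2\times(\mathbb R/2\ell\mathbb Z)$. For $V^3$, note that $\partial_3^2u_3=-\operatorname{div}_h\partial_3u_h=0$ on the walls. In particular, $\Delta$ and $\partial_3^2$ map $V^{k+2}$ into $V^k$ for $k=0,1$.

Odd functions have no zero vertical Fourier mode. Plancherel's theorem therefore gives
$$\|f\|_1\simeq\|\nabla f\|\ \text{ on }H^1_0,\qquad \|f\|_2\simeq\|\Delta f\|\ \text{ on }H^2\cap H^1_0,\qquad \|f\|_3\simeq\|\nabla\Delta f\|\ \text{ on }S.$$
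It also gives $\|u\|_2\simeq\|u\|+\|\Delta u\|$ on $V^2$, and on $V^3$
$$\|\nabla u\|_2\simeq\|\nabla u\|+\|\nabla\Delta u\|,\qquad \|\Delta u\|^2\le\|\nabla u\|\,\|\nabla\Delta u\|. \tag{4}$$
If $w\in V^0$ and $\operatorname{curl}w\in L^2$, reflection creates no singular part in the divergence or the curl. Hence
$$w\in V^1\quad\text{and}\quad\|\nabla w\|=\|\operatorname{curl}w\|. \tag{5}$$
If $u\in L^2_TV^3$ and $u_t\in L^2_TV^1$, frequency truncation shows that $u\in C_TV^2$ and
$$\frac{d}{dt}\|\Delta u\|^2=-2\int\nabla\Delta u:\nabla u_t. \tag{6}$$

**Linear transport.** Let $v\in L^2_TV^3$, $k\in\{0,2,3\}$, $f^0\in H^k$ and $g\in L^1_TH^k$. The problem $f_t+v\cdot\nabla f=g$, $f(0)=f^0$, has a unique solution in $C_TH^k$, and
$$\|f(t)\|_k\le e^{C\int_0^t\|v\|_3}\Big(\|f^0\|_k+\int_0^t\|g\|_k\Big),\qquad \frac{d}{dt}\|f\|^2=2\int fg. \tag{7}$$
See [8, Theorems 3.14 and 3.19] and [9] for the whole space. To pass to the slab, reflect $v$, extend the data, and cut off far from $\Omega$. The flow is Lipschitz and preserves the walls. If $f^0\in S$ and $g\in L^1_TS$, we use odd extensions. The solution then stays odd near each wall, so $f\in C_TS$.

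**The capillary force.** For $\sigma\in S$ put $q=\Delta\sigma\in H^1_0$. Then
$$N=\kappa(\nabla\partial_3\sigma-qe_3)\in V^1,\qquad \operatorname{curl}N=\kappa(-\partial_2q,\partial_1q,0),$$
and the momentum equation reads
$$\mu\Delta u+N=\rho D_tu+q\nabla\sigma+\nabla\mathcal P. \tag{8}$$
Two integrations by parts and density give
$$\int\partial_3f\,\operatorname{div}_hW=\int\nabla_hf\cdot\partial_3W\qquad\big(f\in H^1_0,\ W\in H^1(\Omega;\mathbb R^2)\big). \tag{9}$$
By (5) and (9), for all $w\in V^1$,
$$\int\nabla N:\nabla w=-\kappa\int\nabla_hq\cdot(\nabla_hw_3-\partial_3w_h)=-\kappa\int\nabla q\cdot\nabla w_3. \tag{10}$$
Moreover,
$$\|\nabla N\|=\kappa\|\nabla_hq\|\simeq\kappa\|\nabla_h\sigma\|_2\simeq\|N\|_1. \tag{11}$$

## 3. Two identities

From now on write
$$X=\|\sigma\|_3,\qquad Y=\|\nabla_h\sigma\|_2,\qquad Z=\|\nabla u\|_2 .$$

**Lemma 3 (the cancellation).** *Let $(\sigma,u)$ be a strong solution for which $X/\kappa$ stays below a sufficiently small constant. Put*
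$$a=\partial_3\rho=1+\kappa^{-1}\partial_3\sigma,\qquad r=a^{-3}q.$$
*Then $\|\nabla r\|\simeq X$ and*
$$\frac12\frac{d}{dt}\|\nabla r\|^2=\int\nabla N:\nabla\Delta u+O(XYZ).$$

*Proof.* Since $H^2$ is an algebra, for $-5\le j\le3$ we have
$$\|a^j-1\|_2\lesssim X/\kappa,\qquad \|\nabla_ha^j\|_1\lesssim Y/\kappa. \tag{12}$$
So $r\in H^1_0$ and $\|\nabla r\|\simeq\|q\|_1\simeq X$. From $\nabla_hr=a^{-3}\nabla_hq+q\nabla_ha^{-3}$ we get
$$\|\nabla_hr\|\lesssim Y,\qquad \|a^{-2}\nabla_hr-\nabla_hq\|\lesssim XY/\kappa. \tag{13}$$

Put $w=\Delta u\in V^1$. Applying $\partial_3$ and $\Delta$ to $D_t\sigma=-\kappa u_3$ gives
$$D_ta=-a\,\partial_3u_3-\kappa^{-1}\partial_3u_h\cdot\nabla_h\sigma,\qquad D_tq=-\kappa a w_3-2q\,\partial_3u_3+g,$$
where
$$g=2\partial_3u_3\,\Delta_h\sigma-w_h\cdot\nabla_h\sigma-2\sum_{(i,j)\ne(3,3)}\partial_iu_j\,\partial_i\partial_j\sigma.$$
Therefore
$$D_tr=-\kappa a^{-2}w_3+r\,\partial_3u_3+G,\qquad G=a^{-3}g+3(\kappa a)^{-1}r\,\partial_3u_h\cdot\nabla_h\sigma .$$
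Every term of $G$ contains a horizontal derivative of $\sigma$, and the product estimates give $\|G\|_1\lesssim YZ$.

Differentiating once more, in distributions, we find $D_t\partial_ir=-\kappa a^{-2}\partial_iw_3+F_i$, with
$$F_i=2a^{-3}w_3\,\partial_i\partial_3\sigma+\partial_i(r\,\partial_3u_3)-\partial_iu\cdot\nabla r+\partial_iG,\qquad \|F_i\|\lesssim XZ .$$
For $i=1,2$, (13) gives $\int F_i\,\partial_ir=O(XYZ)$. For $i=3$, **the two terms $\partial_3u_3\,\partial_3r$ cancel**. Using $\partial_3^2\sigma=q-\Delta_h\sigma$, we are left with
$$F_3=r z_3+\big[\partial_3G-\partial_3u_h\cdot\nabla_hr-2a^{-3}w_3\Delta_h\sigma\big],\qquad z=2w+\partial_3^2u\in V^1.$$
The bracket is $O(YZ)$ in $L^2$. Since $\int z\cdot\nabla(r^2)=0$, we also have
$$\int r z_3\,\partial_3r=-\int r\,z_h\cdot\nabla_hr=O(XYZ).$$
Now $\partial_ir\in C_TL^2$ and $D_t\partial_ir\in L^2_TL^2$, so the identity in (7) applies. It yields
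$$\frac12\frac{d}{dt}\|\nabla r\|^2=-\kappa\int a^{-2}\nabla w_3\cdot\nabla r+O(XYZ).$$

Finally, $a^{-2}\partial_3w_3=-\operatorname{div}_h(a^{-2}w_h)+w_h\cdot\nabla_ha^{-2}$. By (9),
$$\int a^{-2}\nabla w_3\cdot\nabla r=\int a^{-2}\nabla_hr\cdot(\nabla_hw_3-\partial_3w_h)+\int w_h\cdot\big(\partial_3r\,\nabla_ha^{-2}-\partial_3(a^{-2})\,\nabla_hr\big).$$
By (12) and (13), the last integral is $O(XYZ/\kappa)$. So is the error made in replacing $a^{-2}\nabla_hr$ by $\nabla_hq$ in the preceding integral. Formula (10) finishes the proof. ∎

**Lemma 4 (relative energy).** *Let $(\sigma,u)$ and $(\sigma',u')$ be strong solutions. Put $s=\sigma-\sigma'$, $w=u-u'$ and $A'=u'_t+u'\cdot\nabla u'$. Then*
$$\begin{aligned}
&\frac12\frac{d}{dt}\int\big(\rho|w|^2+|\nabla s|^2\big)+\mu\|\nabla w\|^2\\
&\qquad=-\int\nabla u':(\nabla s\otimes\nabla s+\rho\,w\otimes w)-\int\big(\Delta\sigma'\,\nabla s+\kappa^{-1}sA'\big)\cdot w .
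\end{aligned} \tag{14}$$
*The same identity holds with $(s,w)=(\sigma_t,u_t)$ and $(\sigma',u')=(\sigma,u)$.*

*Proof.* Subtracting the equations gives
$$s_t+u'\cdot\nabla s+\kappa\,w\cdot\nabla\rho=0,$$
$$\rho D_tw+\nabla(\beta-\beta')-\mu\Delta w+\kappa\Delta s\,\nabla\rho=-\rho\,w\cdot\nabla u'-\Delta\sigma'\,\nabla s-\kappa^{-1}sA'.$$
Test these with $-\Delta s$ and $w$, and add. The terms $\kappa\int\Delta s\;w\cdot\nabla\rho$ cancel. Since $u'\cdot\nabla s$ vanishes on the walls,
$$\int\Delta s\;u'\cdot\nabla s=-\int\nabla u':\nabla s\otimes\nabla s.$$
Together with $D_t\rho=0$, this gives (14).

For the last assertion take $(\sigma',u')=(\sigma,u)(\cdot+\tau)$. Integrate (14) over $[0,t]$ with $t<T$, divide by $\tau^2$, and let $\tau\downarrow0$. Then $-s/\tau\to\sigma_t$ in $C_tH^2$ and $-w/\tau\to u_t$ in $C_tL^2\cap L^2_tH^1$. The coefficients $\nabla u'$, $\Delta\sigma'$ and $A'$ converge in $C_tL^2$. Since $H^1\subset L^4$, every term converges. ∎

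## 4. The uniform estimate

**Proposition 5.** *There are $\eta_0\in(0,1]$ and $C_0\ge1$, depending only on $b,\ell,\mu$, with the following property. If a strong solution satisfies $E\le\eta^2m^2$ on $[0,T]$ with $\eta\le\eta_0$, then*
$$\sup_{[0,T]}\mathcal E+\int_0^T\mathcal D\,dt\le C_0E(0).$$

*Proof.* For small $\eta_0$, Lemma 3 applies, $\rho\simeq1$, and $|\nabla\rho|\lesssim1$. We have $X,\|u\|_2\le\eta\min(1,\kappa)$ and $\kappa Y,Z\le\sqrt{\mathcal D}$. Hence
$$XY+\|u\cdot\nabla u\|_1+\|u\cdot\nabla\sigma\|_2\lesssim\eta\sqrt{\mathcal D}. \tag{15}$$
For the last term we used $\|u\cdot\nabla\sigma\|_2\lesssim\|u\|_2Y+\|u_3\|_2X$ and $\|u_3\|_2\lesssim Z$.

Testing (8) with $u_t$ and with $N$ gives
$$\|u_t\|\lesssim\|N\|+\|u\|_2+X,\qquad \|N\|\lesssim\|u_t\|+\|u\|_2+X.$$
Also $\|\sigma_t+\kappa u_3\|_1=\|u\cdot\nabla\sigma\|_1\lesssim\|u\|_2$. Thus at every time, including $t=0$,
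$$E\simeq\mathcal E\simeq X^2+\|u\|_2^2+\|\nabla\sigma_t\|^2+\|u_t\|^2. \tag{16}$$
We now bound each term of the proposition by a multiple of the finite quantity
$$K=E(0)+\eta\int_0^T\mathcal D\,dt.$$

*Step 1: energy and time derivatives.* Apply (14) with $(\sigma',u')=0$; its right side vanishes. Apply it next to $(\sigma_t,u_t)$. Its right side is then bounded by a multiple of
$$\big(\|\nabla u\|+\|q\|+\kappa^{-1}\|D_tu\|\big)\big(\|\sigma_t\|_2^2+\|u_t\|_1^2\big)\lesssim\eta\mathcal D,$$
because $\|D_tu\|\lesssim\eta m$ by (16). Therefore
$$\sup_{[0,T]}\big(\|u\|^2+\|u_t\|^2+\|\nabla\sigma_t\|^2\big)+\int_0^T\big(\|\nabla u\|^2+\|\nabla u_t\|^2\big)dt\lesssim K. \tag{17}$$

*Step 2: the vertical mean of $u_t$.* The field $U=\big(\ell^{-1}\int_0^\ell\partial_tu_h\,dx_3,\,0\big)$ belongs to $V^1$. Poincaré's inequality gives $\|u_t-U\|\lesssim\|\nabla u_t\|$. Test the momentum equation in (1) with $U$. The pressure and the large term $\kappa qe_3$ drop out, leaving
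$$\int\rho|U|^2=\int\big(\rho(U-u_t)+\mu\Delta u-\rho\,u\cdot\nabla u\big)\cdot U-\int q\,\nabla_h\sigma\cdot U_h .$$
By (15) and (4),
$$\|u_t\|_1^2\lesssim\|\nabla u_t\|^2+\|\nabla u\|\,\|\nabla\Delta u\|+\eta\mathcal D. \tag{18}$$

*Step 3: the squared curl.* The left side of (8) lies in $V^1$. By (5),
$$\|\nabla(\mu\Delta u+N)\|^2=\|\operatorname{curl}(\rho D_tu)+\nabla q\times\nabla\sigma\|^2 .$$
Each term of $\nabla q\times\nabla\sigma$ contains a horizontal derivative, so its norm is $O(XY)$. Expand the square on the left, and use Lemma 3 for the cross term. With (15) this gives
$$\mu\frac{d}{dt}\|\nabla r\|^2+\mu^2\|\nabla\Delta u\|^2+\|\nabla N\|^2\le C\big(\|u_t\|_1^2+\eta\mathcal D\big).$$
Insert (18), absorb $\|\nabla\Delta u\|$ by Young's inequality, and integrate using (17). By (4), (11) and (18) again,
$$\sup_{[0,T]}X^2+\int_0^T\big(Z^2+\kappa^2Y^2+\|u_t\|_1^2\big)dt\lesssim K. \tag{19}$$
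Now (6) gives $\sup\|\Delta u\|^2\lesssim K$. Hence $\sup\mathcal E\lesssim K$ by (16).

*Step 4: the remaining term of $\mathcal D$.* Test $q_t+\kappa\Delta u_3=-\Delta(u\cdot\nabla\sigma)$ with $q_t$. Since $-\kappa\int q\,\Delta u_3=\int N\cdot\Delta u$, formulas (10) and (15) give
$$\|q_t\|^2=-\kappa\int q_t\,\Delta u_3+O(\eta\mathcal D)=\frac{d}{dt}\int N\cdot\Delta u+\int\nabla N:\nabla u_t+O(\eta\mathcal D).$$
The product rule is justified by mollifying $q$ in time, since $q\in C_TH^1_0$, both $q_t$ and $\Delta u_3$ lie in $C_TL^2$, and $\partial_t\Delta u_3\in L^2_TH^{-1}$. As $|\int N\cdot\Delta u|\lesssim E\lesssim K$, integration and (19) yield $\int_0^T\|\sigma_t\|_2^2\,dt\lesssim K$.

We have proved
$$\sup_{[0,T]}\mathcal E+\int_0^T\mathcal D\,dt\le C\Big(E(0)+\eta\int_0^T\mathcal D\,dt\Big).$$
It remains to take $\eta_0\le1/(2C)$. ∎

## 5. Proof of Theorem 1

**Lemma 6 (local existence).** *There is $\delta>0$, depending only on $b,\ell,\mu$, such that data in $S\times V^2$ with $\|\sigma^0\|_3\le\delta\kappa$ and $\|u^0\|_2\le1$ have a strong solution on an interval whose length depends only on $b,\ell,\mu,\kappa$.*

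*Proof.* We first solve a linear problem. For $j=0,1$ and $T\le1$ let
$$\mathcal X_j=\{u\in C_TV^{j+1}\cap L^2_TV^{j+2}:\ u_t\in L^2_TV^j\},$$
normed by the sum of the three norms. We claim that
$$\bar\rho u_t+\nabla\beta-\mu\Delta u=f,\qquad u(0)=u^0\in V^{j+1}, \tag{20}$$
has a unique solution in $\mathcal X_j$, and that
$$\|u\|_{\mathcal X_j}\le C_*\big(\|u^0\|_{j+1}+\|f\|_{L^2_TH^j}\big) \tag{21}$$
with $C_*$ independent of $T$.

Give $V^0$ the inner product $\int\bar\rho\,u\cdot w$. For $f\in L^2$, the Riesz theorem gives a unique $\Pi f\in V^0$ such that $\bar\rho\,\Pi f-f$ is a gradient. Taking the curl and using (5) shows that $\Pi:H^1\to V^1$ is bounded.

The closed form $\mu\|\nabla u\|^2$ on $V^1$ defines the nonnegative self-adjoint operator $L=-\mu\Pi\Delta$, whose domain is $V^2$ by reflection. Since $\operatorname{curl}(\bar\rho Lu)=-\mu\operatorname{curl}\Delta u$, (5) shows that $Lu\in V^1$ exactly when $u\in V^3$. Thus $(1+L)^{k/2}$ has domain $V^k$ for $0\le k\le3$, with equivalent norms.

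Problem (20) is $u_t+Lu=\Pi f$. The spectral theorem reduces it to $y'+\lambda y=\phi$ with $\lambda\ge0$, for which
$$|y'|^2+\lambda^2|y|^2+\lambda(|y|^2)'=|\phi|^2,\qquad |y(t)|\le|y(0)|+\|\phi\|_{L^2(0,T)}.$$
Integrating with the weight $(1+\lambda)^j$ proves the claim.

Let $B$ be the closed ball of radius $2C_*$ in $\mathcal X_1$, with the metric of $\mathcal X_0$. It is complete, by weak compactness and the continuity statement preceding (6). For $v\in B$ solve
$$\sigma_t+v\cdot\nabla\sigma=-\kappa v_3,\qquad\sigma(0)=\sigma^0 .$$
By (7), $\sigma\in C_TS$, and $\|\sigma\|_3\le2\delta\kappa$ if $T$ is small. Put $\rho=\bar\rho+\sigma/\kappa$, and let $\Phi(v)$ solve (20) with
$$f=f[v]=-\kappa^{-1}\sigma v_t-\rho\,v\cdot\nabla v-\kappa\Delta\sigma\,\nabla\rho .$$
The last two terms are bounded in $L^\infty_TH^1$, so
$$\|f[v]\|_{L^2_TH^1}\le C\delta+C_\kappa\sqrt T.$$

For $v,v'\in B$, the difference $s=\sigma-\sigma'$ solves $s_t+v'\cdot\nabla s=-\kappa(v-v')\cdot\nabla\rho$ with $s(0)=0$. Hence $\|s\|_{C_TH^2}\le C_\kappa\sqrt T\,\|v-v'\|_{\mathcal X_0}$ by (7). The product estimates give
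$$\|f[v]-f[v']\|\le C\delta\|v_t-v'_t\|+C_\kappa\big((1+\|v'_t\|)\|s\|_2+\|v-v'\|_1\big),$$
and so
$$\|f[v]-f[v']\|_{L^2_TL^2}\le(C\delta+C_\kappa\sqrt T)\,\|v-v'\|_{\mathcal X_0}.$$
Choose $\delta$ small and then $T$ small. By (21), $\Phi$ is a contraction of $B$, and its fixed point $u$ solves (1).

Finally, the equation shows that $u_t+\Pi(\kappa^{-1}\sigma u_t)\in C_TV^0$. The operator $w\mapsto\Pi(\kappa^{-1}\sigma w)$ on $V^0$ is norm-continuous in time and has norm $O(\delta)<1$. Thus $u_t\in C_TV^0$, and then $\nabla\beta\in C_TL^2$. ∎

**Global existence and bounds.** Let $\eta=\min(\eta_0,\delta)$ and $\varepsilon=\eta^2/(2C_0)$. As long as $E\le\eta^2m^2$, Proposition 5 improves this to $E\le\eta^2m^2/2$. Since $E$ is continuous, the bound never fails. Lemma 6 therefore continues the solution indefinitely, in steps of fixed length.

Proposition 5 bounds $\mathcal E$ and $\int_0^T\mathcal D\,dt$. From (8) and (11),
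$$\|\nabla\mathcal P\|^2\lesssim\mathcal E,\qquad \|N\|_1^2+\|\nabla\mathcal P\|_1^2\lesssim\mathcal D+\mathcal E.$$
This gives the remaining estimates.

**Uniqueness.** Let $(\sigma,u)$ be the solution just constructed, so that $\rho\simeq1$. Let $(\sigma',u')$ be any strong solution on $[0,T]$ with the same data. The right side of (14) is at most
$$C\|\nabla u'\|_{L^\infty}\big(\|\nabla s\|^2+\|w\|^2\big)+C\big(\|\sigma'\|_3+\kappa^{-1}\|A'\|\big)\|\nabla s\|\,\|w\|_1 .$$
Absorbing $\|\nabla w\|$ and applying Gronwall's lemma gives $s=0$ and $w=0$. ∎

## 6. Proof of Theorem 2

Assertion 3 is immediate from Theorem 1. That theorem also bounds all the quantities in assertions 1 and 2 in the stated spaces, and gives
$$\|u_3^\kappa\|_1+\|\nabla_h\nabla\sigma^\kappa\|\lesssim\kappa^{-1}. \tag{22}$$

**Compactness.** Take any sequence $\kappa\to\infty$. A diagonal subsequence has the weak convergences in assertions 1 and 2 for all $T$. Call the limits of $u^\kappa$ and $N^\kappa$ respectively $v$ and $\mathcal N$. By (22), $v_3=0$.

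Subtract from $\mathcal P^\kappa$ its mean over $\Omega_1$. Subtract from $\kappa\partial_3\sigma^\kappa$ its mean over the horizontal unit disc, for each $(t,x_3)$. By Poincaré's inequality, both resulting families are bounded in $L^2_TL^2(\Omega_R)$. Passing to weak limits $Q$ and $M$ identifies the limit of $\nabla\mathcal P^\kappa$ as $\nabla Q$, and gives $\mathcal N_h=\nabla_hM$.

Since $u^\kappa$ is bounded in $L^\infty_TH^2$ and $u_t^\kappa$ in $L^2_TH^1$, the theorems of Rellich and Arzelà–Ascoli give $u^\kappa\to v$ in $C_TH^1(\Omega_R)$. In particular $v_h(0)=v^0_h$. Interpolation with the $L^2_TH^3$ bound gives convergence in $L^2_TH^2(\Omega_R)$. The $L^\infty_TH^2$ bound extends this to every $p<\infty$.

**The limit equations.** Apply Ladyzhenskaya's inequality $\|f\|_{L^4(\mathbb R^2)}^2\le C\|f\|_{L^2(\mathbb R^2)}\|\nabla_hf\|_{L^2(\mathbb R^2)}$ on each horizontal plane. With (22) it gives
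$$\|\nabla\sigma^\kappa\|_{L^2(\Omega_R)}^2\lesssim R\,\|\nabla\sigma^\kappa\|\,\|\nabla_h\nabla\sigma^\kappa\|\lesssim R/\kappa .$$
Hence $q^\kappa\nabla\sigma^\kappa\to0$ in $L^\infty_TL^1(\Omega_R)$. Also $\rho^\kappa\to\bar\rho$ uniformly. Passing to the limit in (8), we obtain
$$\bar\rho(v_t+v\cdot\nabla v)-\mu\Delta v=\mathcal N-\nabla Q,\qquad \mathcal N\in L^2_TV^1 . \tag{23}$$
The horizontal components give (2), and the vertical component gives $\mathcal N_3=\partial_3Q$. The divergence of (23) is the first equation of (3). The other two equations express $\mathcal N_3|_{\partial\Omega}=0$ and $\operatorname{div}\mathcal N=0$.

**Uniqueness of the limit.** Let $w=v-v'$ be the difference of two solutions of (2)–(3) in the stated classes. On almost every horizontal plane, $w_h$ is divergence free and hence orthogonal to horizontal gradients. Therefore
$$\frac12\frac{d}{dt}\int\bar\rho|w|^2+\mu\|\nabla w\|^2\le\|\nabla v'\|_{L^\infty}\int\bar\rho|w|^2 .$$
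Since $v'\in L^2_TH^3$, Gronwall's lemma gives $w=0$. The right side of (23) is the Helmholtz decomposition of its left side, so $\mathcal N$ and $\nabla Q$ are unique too. All subsequences thus have the same limit, and the whole family converges. ∎

## Appendix. The corrections in Section 1.2 are necessary

Nothing here is used above. For small $\theta>0$ consider the admissible data
$$\sigma^0=0,\qquad u^0=\theta(1+|x_h|^2)^{-5/4}(-x_2,x_1,0).$$

**The limit $\nabla_hM$ need not vanish on the walls.** Let $g=\sum\partial_iv_j\,\partial_jv_i$. Since $g\in C_TW^{1,1}$, its horizontal Fourier transform $\hat g(t,\xi,x_3)$ is continuous. With $k=|\xi|>0$, solving (3) gives
$$k^2\hat M(t,\xi,0)=\int_0^\ell\frac{k\cosh k(\ell-y)}{\sinh k\ell}\,(b+y)\,\hat g(t,\xi,y)\,dy-b\,\hat g(t,\xi,0).$$
The kernel is positive and has integral one. At $t=0$, the function $g$ is nonzero and independent of $x_3$, so the right side is a positive multiple of $\hat g$. By continuity it is nonzero on a set of $(t,\xi)$ of positive measure. Thus $\nabla_hM\notin L^2_TH^1_0$.

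**The velocity need not lie in $L^2(0,\infty;L^2)$.** Fix $\kappa$ and suppose that it does. Constants may now depend on the solution. Take a nonzero $\zeta\in C_c^\infty(1,2)$ with $\zeta\ge0$, and let $\psi=R^{-1}\zeta(|x_h|/R)(-x_2,x_1,0)$. Testing (1) with $\psi$ gives
$$\frac{d}{dt}\int\rho\,u\cdot\psi=\mu\int u\cdot\Delta\psi+\int(\rho\,u_h\otimes u_h+\nabla_h\sigma\otimes\nabla_h\sigma):\nabla_h\psi_h .$$
Here $\|\psi\|\le CR$ and $\|\Delta\psi\|+\|\nabla\psi\|_{L^\infty}\le C/R$. Integrate up to a time $t\in[R^2,2R^2]$ at which $\|u(t)\|\le C/R$. Since $u$ and $\nabla_h\sigma$ lie in $L^2(0,\infty;L^2)$, the integral $\int\bar\rho\,u^0\cdot\psi$ stays bounded as $R\to\infty$. But it grows like $R^{1/2}$, a contradiction.
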